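\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Real}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\boldit}[1]{\textit{\textbf{#1}}}

\title[Singularity types on nonorientable surfaces]{Singularity types of pseudo-Anosov homeomorphisms of nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masur and Smillie determined which lists of singularities occur for pseudo-Anosov homeomorphisms of closed orientable surfaces. Here we solve the same problem for nonorientable surfaces: every list allowed by the Euler--Poincar\'e formula occurs, with exactly eight exceptions. We also determine when a list occurs with an orientable invariant foliation and, apart from one list in genus five, when it occurs without one. The examples come from three stabilization moves that apply to an arbitrary pseudo-Anosov map. The exception in genus four is proved by following the Teichm\"uller axis through real algebraic curves of genus three.
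\end{abstract}

\maketitle

\section{Introduction}

Let $N_h$ be the closed nonorientable surface of genus $h\ge1$, the connected sum of $h$ projective planes, and let $f$ be a pseudo-Anosov homeomorphism of $N_h$. A point at which the invariant foliations have $p$ prongs has \boldit{order} $p-2$. We allow points of order $-1$ and call them \boldit{poles}. The \boldit{singularity type} of $f$ is the unordered list $\kappa=(k_1,\dots,k_n)$ of nonzero orders. By the Euler--Poincar\'e formula,
\[
k_1+\dots+k_n=2h-4 .
\]
A list with entries in $\{-1,1,2,3,\dots\}$ satisfying this equation is \boldit{admissible} of genus $h$.

On orientable surfaces, Masur and Smillie \cite{MS} proved that every list allowed by the corresponding formula is a singularity type, except $(1,-1)$ on the torus and $(3,1)$ in genus two. The nonorientable problem has been approached one case at a time, most recently by Medvedev and Zhirov \cite{Me1,Me2,MZ}, who showed that $(3,-1)$ does not occur on $N_3$. We give the complete answer.

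\begin{maintheorem}\label{thmA}
An admissible list of genus $h$ is the singularity type of a pseudo-Anosov homeomorphism of $N_h$ if and only if it is not one of the following eight:
\[
\begin{array}{c|l}
h=1&(-1,-1)\\
h=2&\emptyset,\quad(1,-1),\quad(2,-1,-1)\\
h=3&(2),\quad(1,1),\quad(3,-1)\\
h=4&(3,1).
\end{array}
\]
In particular, for $h\ge5$ the Euler--Poincar\'e formula is the only constraint.
\end{maintheorem}

The theorem of Masur and Smillie also keeps track of orientability of the foliations. On $N_h$ at most one of the two invariant foliations is orientable, and neither is if some order is odd.

\begin{maintheorem}\label{thmB}
Let $\kappa$ be admissible of genus $h$, with all entries even.
\begin{enumerate}
\item The list $\kappa$ is realized by a pseudo-Anosov homeomorphism with an orientable invariant foliation if and only if $h\ge4$.
\item Suppose $\kappa\ne(6)$. Then $\kappa$ is realized by a pseudo-Anosov homeomorphism with no orientable invariant foliation if and only if $h\ge5$.
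\end{enumerate}
\end{maintheorem}

We have not been able to decide the one case omitted from (2), namely whether $(6)$ occurs on $N_5$ with both foliations nonorientable. This does not affect Theorem~\ref{thmA}, since $(6)$ occurs by (1).

The existence statements rest on the following result. It makes no assumption on how $f$ was constructed, and it applies at regular periodic points, which have order $0$.

\para{Theorem~\ref{moves}} \textit{Let $P\neq Q$ be periodic points, of orders $k$ and $l$, of a pseudo-Anosov homeomorphism of a nonorientable surface. Then one obtains another singularity type on a nonorientable surface by replacing $k,l$ with $k+l+4$, or with $k+2,\,l+2$, or, when $l=-1$, with $k+1,\,-1,\,-1$.}

\medskip
These moves reduce existence to ten small examples. Five of the eight exceptions are ruled out by counting dimensions in cohomology. For the other three, we view the orientation double cover as a real algebraic curve moving along the Teichm\"uller axis of $f$. In the case $(3,1)$, which appears to be a new exception, we show that the axis avoids the hyperelliptic curves with a real fiber. Residuation in the canonical system then gives an involution commuting with $f$ up to homotopy, and the singularities allow no such symmetry.

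On an orientable surface, recurrence of the Teichm\"uller flow reduces the realization problem to the existence of a quadratic differential. This route is closed on $N_h$, where almost every measured foliation has a compact leaf by a theorem of Danthony and Nogueira \cite{DN}. Earlier examples were accordingly explicit. They include those of Arnoux--Yoccoz \cite{AY}, Penner \cite{Pe}, Strenner \cite{St} and Medvedev \cite{Me2}, and the families of Liechti--Strenner \cite{LS}, in which all singularities have the same order. On the negative side, the dimension count is essentially Strenner's argument \cite{St} that stretch factors on nonorientable surfaces are never quadratic. The absence of $(2)$ and $(1,1)$ follows from the structure of the mapping class group of $N_3$ \cite{BC}; see also \cite{Me1}, which treats $(1,-1)$ as well. We prove all eight exceptions below, including the theorem of Medvedev and Zhirov, which our method recovers with little extra work.

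\para{Outline} Section~\ref{background} sets up flat structures and train tracks and gives the criterion by which we recognize pseudo-Anosov maps. Section~\ref{construct} contains the three moves and the ten examples. Section~\ref{obstruct} establishes the obstructions and ends with the proofs of Theorems~\ref{thmA} and~\ref{thmB}.

\section{Background on flat structures and train tracks}\label{background}

Throughout, $N=N_h$. A pseudo-Anosov homeomorphism $f$ of $N$ with stretch factor $\lambda>1$ determines a flat structure. Away from the singularities there are coordinates $(x,y)$ with transition maps $(x,y)\mapsto(\pm x+a,\pm y+b)$, and $f$ has derivative $\operatorname{diag}(\pm\lambda,\pm\lambda^{-1})$. We write $\F$ for the horizontal foliation. The vertical foliation is orientable exactly when $\F$ is transversely orientable, and replacing $f$ by $f^{-1}$ exchanges the two foliations.

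We use the following standard facts, which follow from the orientable case \cite{FLP,FM} by passing to the orientation double cover. Periodic points are dense. Neither foliation has a closed leaf or a leaf segment with both ends at periodic points. Every prong issuing from a periodic point is dense. No power of $f$ preserves the homotopy class of an essential nonperipheral curve in the complement of the poles. We also use the Nielsen--Thurston classification, which holds on nonorientable surfaces \cite{Th,Wu}.

By a \boldit{track} we mean a connected train track $\tau\subset N$, with switches of any valence, whose complementary regions are disks with at least one cusp. Monogons and bigons are allowed. Choose a set $Z$ with one point in each region. A fibered neighborhood of $\tau$ is foliated by \emph{ties}. Given positive weights satisfying the switch conditions, one obtains a \boldit{band complex} by replacing each branch with a horizontally foliated rectangle whose height is its weight. Each cusp is then a point on the tie over a switch.

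\begin{definition}
A \boldit{carrying map} of $\tau$ is a homeomorphism $g$ of $(N,Z)$, together with a placement of $g(\tau)$, up to isotopy rel $Z$, in a fibered neighborhood of $\tau$. The placement is transverse to the ties, sends switches to ties over switches, and sends branches to nonempty train paths. The \emph{incidence matrix} of $g$ counts how often the image of one branch runs over another.

A cusp is \boldit{folded} by $g$ if the images of its two half-branches begin with the same half-branch. We call $g$ \boldit{tight} if, for every choice of positive weights satisfying the switch conditions, no two unfolded cusps on opposite sides of a switch lie at the same point of its tie.
\end{definition}

For example, $g$ is tight if at every switch it folds all the cusps on one side. If $g$ is tight, then so is $g'\circ g$ for any carrying map $g'$. The next lemma is a version of the criterion of Papadopoulos and Penner \cite{PP}. We give the proof because we need exact control of the singularities.

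\begin{lemma}\label{criterion}
A tight carrying map $g$ with positive incidence matrix is isotopic rel $Z$ to a pseudo-Anosov homeomorphism with no singularities outside $Z$. The number of prongs at a point of $Z$ is the number of cusps of its region. The horizontal foliation is orientable if and only if $\tau$ is, and transversely orientable if and only if the ties can be oriented coherently.
\end{lemma}

\begin{proof}
Let $M$ be the incidence matrix and $\lambda>1$ its Perron--Frobenius eigenvalue. As $\tau$ carries a closed train path, the nonnegative solutions of the switch conditions form a nonzero closed $M$-invariant cone. This cone therefore contains the positive eigenvector $\mu$. The positive eigenvector of the transpose gives lengths $\ell(e)$ for which the path $g(e)$ has length $\lambda\ell(e)$.

Let $\mathcal B$ be the band complex of $\tau$ with lengths $\ell$ and heights $\lambda\mu$. Let $\mathcal B'$ be that of $g(\tau)$ with lengths $\lambda\ell$ and heights $\mu$. The bands of $\mathcal B'$ exactly fill those of $\mathcal B$, so $\mathcal B'$ is obtained by slitting $\mathcal B$ along leaves. Every region of $g(\tau)$ is a disk containing exactly one point of $Z$. Hence each slit runs from a cusp of $\mathcal B$ to a cusp of $\mathcal B'$. Allowing slits of length zero, this matches the two sets of cusps, and the slits of length zero correspond to the unfolded cusps.

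A \emph{connection} is a leaf segment, possibly of length zero, joining two cusps through the interior of a band complex. Let $L$ be the total length of the connections of $\mathcal B$. Since $\mathcal B'$ is a rescaled copy of $\mathcal B$, its connections have total length $\lambda L$. They are also obtained from those of $\mathcal B$ by deleting the slits at both ends. So $L=0$, and any connection joins two unfolded cusps lying at the same point. By tightness there are no connections.

Collapsing the complementary regions of $\mathcal B$ now gives a measured foliation with the stated prongs and with no leaf segment joining points of $Z$. Its lift to the orientation double cover has the same property. The lift thus has positive intersection number with every essential nonperipheral curve in the complement of the preimage of $Z$. Since $g$ multiplies the measure by $\lambda$, no power of its lift fixes such a curve. So $g$ is pseudo-Anosov, and the foliation we constructed is its horizontal foliation. The statements on orientability can be read off from $\mathcal B$.
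\end{proof}

\section{Stabilizing pseudo-Anosov homeomorphisms}\label{construct}

Let $\Real^+$ be the set of singularity types of pseudo-Anosov homeomorphisms of nonorientable surfaces that have an orientable invariant foliation. Let $\Real^-$ be the set of types of those that have none. Entries equal to $0$ are always discarded.

The proof of the next theorem follows an invariant train track through a plumbing, as Gabai and Kazez \cite{GK} did for fibered two-bridge knots. The slides in Step~4 are Rauzy moves in the form used in \cite{DN}.

\begin{theorem}\label{moves}
Let $f$ be a pseudo-Anosov homeomorphism of $N$, and let $P\ne Q$ be periodic points of orders $k,l\ge-1$. Each of the following replacements turns the singularity type of $f$ into that of a pseudo-Anosov homeomorphism $g$ of a nonorientable surface:
\begin{enumerate}
\item[(a)] $k,l\ \longrightarrow\ k+l+4$;
\item[(b)] $k,l\ \longrightarrow\ k+2,\ l+2$;
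\item[(c)] $k,l\ \longrightarrow\ k+1,\ -1,\ -1$, provided that $l=-1$.
\end{enumerate}
Moreover, $g$ has an orientable invariant foliation if and only if $f$ does.
\end{theorem}

\begin{proof}
Let $Z$ consist of $P$, $Q$ and the singular points. If $f$ has an orientable foliation, we may assume that it is $\F$. After taking a power, $f$ fixes every point of $Z$ and every sector between prongs at these points.

\para{Step 1: A track with one switch} We first choose an embedded vertical segment $J\subset N\setminus Z$.

For (a) and (b), take a short vertical segment issuing from $P$. Follow a horizontal prong $\beta$ of $Q$ until it first meets this segment, and let $v$ be the part of the segment between $P$ and the meeting point. Let $J$ be obtained by pushing $v$ a small distance horizontally, toward the side from which $\beta$ arrives. One endpoint of $J$ lies on a horizontal prong $\alpha$ of $P$, and the other lies on $\beta$. Neither prong meets $J$ earlier, and they arrive from opposite sides. We draw $J$ so that $\alpha$ arrives at the bottom from the left, and $\beta$ arrives at the top from the right.

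For (c), take a short vertical segment issuing from the pole $Q$. Follow a horizontal prong $\alpha$ of $P$ until it first meets this segment, and let $v$ be the part between $Q$ and the meeting point. The nearby vertical leaves run along one side of $v$, turn around $Q$, and return along the other side. Let $J$ be such a segment, with both endpoints on $\alpha$. We draw $J$ straight, with $v$ on its left and with $\alpha$ first arriving at the top from the right.

In every case, slit $N$ along each horizontal prong at each point of $Z$, up to its first meeting with the interior of $J$. Both endpoints of $J$ lie on slits. By minimality of $\F$, the slit surface $B$ is a union of rectangles with their vertical sides on $J$. With vertical segments as ties, $B$ is a fibered neighborhood of a track $\tau$ whose only switch is $J$. There is one region for each point of $Z$, with one cusp for each prong.

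We record such a track by listing the ends of bands on the left and on the right of $J$, from top to bottom. For (a) and (b) we write $\tau=(X\mid Y)$, with $X$ and $Y$ nonempty. For (c), the leaves crossing $v$ form a band $m$ enclosing $Q$, and $\tau=(m\,m\mid X)$.

\para{Step 2: Adding bands} Define
\[
\text{(a)}\quad \tau'=(X\,b\mid b\,Y),\qquad
\text{(b)}\quad \tau'=(X\,a\,b\mid b\,a\,Y),\qquad
\text{(c)}\quad \tau'=(m\,m\mid n\,n\,X).
\]
The new bands $a,b,n$ are untwisted: like $m$, each forms an annulus together with a neighborhood of $J$. Let $B'$ be the fibered neighborhood of $\tau'$, and cap its boundary with disks to get a closed surface $N'$. It contains $B$, so it is nonorientable.

In (a), the band $b$ joins the regions of $P$ and $Q$ and creates two cusps. The resulting region has $(k+2)+(l+2)+2$ cusps.

In (b), the boundary of the region of $P$ formerly passed from the bottom of $X$ to the bottom of $Y$. It now enters the cusp between $X$ and $a$, follows the upper edge of $a$ to the cusp between $b$ and $a$ on the right, and follows the lower edge of $b$ back to the bottom of $J$. So it gains two cusps. By symmetry, so does the region of $Q$.

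In (c), the band $n$ encloses a new monogon, and the region of $P$ gains the cusp between $n$ and $X$.

No other region changes. By Lemma~\ref{criterion}, the required type is realized once we find a tight carrying map of $\tau'$ with positive incidence matrix.

\para{Step 3: Extending $f$} The map $f$ takes $B$ to the surface obtained by making every slit $\lambda$ times as long. After a slight vertical shrinking, this surface embeds in $B$, with ties going into ties.

Each new end was attached at an endpoint $e$ of $J$, on the side from which the prong $\alpha$ or $\beta$ arrives at $e$. It therefore merges into one bank of that slit, heading away from $P$ or $Q$. The map $f$ preserves this bank and moves $e$ farther along it. Prolong the new end by a thin strip that follows the bank from $e$ to $f(e)$, inside the lengthened slit. The strips arrive at $f(e)$ from the same side, and in the same order, as the new ends arrived at $e$. Strips belonging to different endpoints of $J$ are disjoint, because $P\ne Q$.

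We obtain an embedding $B'\to B'$ which is given by $f$ on $B$ and sends each new band to its prolongation. The group $\pi_1(B')$ is the free product of $\pi_1(B)$ with one generator for each new band. The embedding acts by an automorphism on $\pi_1(B)$ and multiplies each new generator on both sides by elements of $\pi_1(B)$. So it is a homotopy equivalence, the complement of its image is a collar, and it is isotopic to a homeomorphism. Sliding the image of the switch along its rectangle to $J$, we get a carrying map $f'$ of $\tau'$.

Every sufficiently long horizontal segment crosses every rectangle of $B$. If we replace $f$ by a high power before making this construction, then the image under $f'$ of every branch of $\tau'$ runs over every branch of $\tau$.

\para{Step 4: A second carrying map} Suppose that the last entry in one row is an end of an untwisted band $w$. A final block of the other row containing no end of $w$ can be slid along the edge of $w$ until it lies next to the other end of $w$. The same holds for first entries and initial blocks. A slide produces a track carried by the previous one, with an isotopic neighborhood. A sequence of slides that returns to the original diagram therefore defines a carrying map.

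For (a), slide $Y$ along $b$. This returns to $(X\,b\mid b\,Y)$, and we let $\psi$ be the resulting map. The image of every half-branch on the right begins with $b$, so $\psi$ is tight.

For (b), slide $Y$ along $b$, then the left end of $b$ along $a$, and then the right end of $a$ along $b$:
\[
(X\,a\,b\mid b\,a\,Y)\to(X\,a\,b\mid b\,Y\,a)\to(X\,a\,b\mid b\,Y\,a)\to(X\,a\,b\mid b\,a\,Y).
\]
Reading paths as they leave $J$ to the right, the resulting map sends $b\mapsto ba$ and $a\mapsto baa$, and it prefixes $b$ to each end in $Y$. It folds every cusp on the right. Let $\psi$ be its square.

For (c), slide $X$ along $m$ and then along $n$:
\[
(m\,m\mid n\,n\,X)\to(X^*\,m\,m\mid n\,n)\to(m\,m\mid n\,n\,X).
\]
Here $X^*$ is $X$ rotated by a half turn, and the second slide undoes the rotation. Let $\psi$ be the resulting map. The image of every end in $X$ begins with the lower end of $n$, so only the cusps inside $m$ and inside $n$ can be unfolded. For positive weights $\mu$, these lie at distances $\mu(m)$ and $\mu(n)$ from the top of $J$. The switch condition gives $\mu(m)>\mu(n)$, so $\psi$ is tight.

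\para{Step 5: Conclusion} In all three cases $\psi$ is tight, and the images under $\psi$ of the branches of $\tau$ together cover $\tau'$. Hence $g=\psi\circ f'\circ\psi$ is tight and has positive incidence matrix.

If neither foliation of $f$ is orientable, then neither $\tau$ nor its ties can be oriented, and the same holds for $\tau'\supset\tau$. If $\F$ is orientable, then (c) does not arise and every band of $\tau$ joins the two sides of $J$. So do $a$ and $b$, and thus $\tau'$ is orientable.
\end{proof}

To start the induction we use Penner's construction \cite{Pe}; see \cite{St,LS} for its nonorientable form. The following notation allows the examples to be checked without pictures.

To each letter $x$ of a finite alphabet attach four symbols $x,x',\bar x,\bar x'$, and regard prime and bar as commuting involutions. A \boldit{word system} is a collection of cyclic words in which, ignoring bars, each of $x$ and $x'$ appears exactly once, and the two appear in different words. We require any two words to be joined by a chain of words in which neighbors share a letter. Let $s(y)$ be the symbol following $y$. Extend $s$ to all symbols by the rule that $s(y)=z$ implies $s(\bar z)=\bar y$, and put
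\[
t(y)=s(y)',\qquad \pi(y)=\overline{t(t(y))}.
\]

Take one square for each letter $x$. Let $x$ be its midline directed to the right and $x'$ its midline directed upward, with bars reversing directions. Glue the side through which $y$ leaves its square to the side through which $s(y)$ enters its square, matching the directions $y'$ and $s(y)'$. This gives a closed connected surface on which each word traces a simple closed curve.

Let $[y]=[y']$ be the corner between the directions $y$ and $y'$. These \emph{marked corners} are the upper right and lower left corners of the squares. Start at $[y]$ and walk around the vertex, first crossing the side through which $y$ leaves. We pass an unmarked corner, cross the side through which $t(y)$ leaves, and reach $[\pi(y)]$. The next side crossed is the one through which $\pi(y)$ leaves. So the cycle of $\pi$ through $y$ lists the marked corners at this vertex, once each.

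\begin{lemma}\label{words}
Suppose that three words of a word system pairwise share letters. Then the surface is nonorientable. It carries a pseudo-Anosov homeomorphism with no singularities outside the vertices, whose number of prongs at each vertex is the length of the corresponding cycle of $\pi$. If no bars appear in the words, its horizontal foliation is orientable.
\end{lemma}

\begin{proof}
The frames $(y,y')$ orient a neighborhood of each curve. At every crossing the orientations of the two curves disagree. A loop running along three pairwise crossing curves therefore reverses orientation.

In each square, make $x$ and $x'$ tangent at the center, pointing the same way. This gives a track with one region for each vertex and one cusp for each marked corner. Along one of the curves $c$, the branches on one side all leave in the forward direction, and those on the other side all leave in the backward direction. A suitable Dehn twist in each of the two collars of $c$ makes these branches run once around $c$ before leaving. The result is a carrying map that fixes the switches and folds every cusp on $c$.

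The product of these maps over all $c$ folds every cusp. The image of a branch under the product contains that branch and the curves crossing it at its ends. By connectedness, some power has positive incidence matrix, and Lemma~\ref{criterion} applies. If there are no bars, the directions of the curves orient the track.
\end{proof}

\begin{proposition}\label{seeds}
The set $\Real^+$ contains $(4)$, $(2,2)$, $(6)$, $(4,2)$ and $(2,2,2)$. The set $\Real^-$ contains $(1,-1,-1,-1)$, $(3,-1,-1,-1)$, $(5,-1)$, $(3,3)$ and $(1,1,-1,-1)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{words} to the systems below. The last column gives one cycle of $\pi$ for each vertex. The lists are complete because every marked corner appears exactly once.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\text{type}&\text{words}&\text{cycles of }\pi\\ \hline
(4)&(1\,2)(2'\,3)(3'\,1')&(1\,\bar3'\,2'\,\bar1\,3'\,\bar2')\\
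(2,2)&(1\,2\,3)(1'\,2'\,4)(3'\,4')&(1\,\bar4'\,2'\,\bar3)(3\,\bar2\,4'\,\bar1')\\
(6)&(1\,3\,2\,4)(1'\,2'\,5)(3'\,4'\,5')&(1\,\bar4)(2\,\bar5\,3'\,\bar1'\,4\,\bar2\,5\,\bar3')\\
(4,2)&(1\,2\,3\,4)(1'\,2'\,5\,3')(4'\,5')&(1\,\bar5'\,3'\,\bar2'\,4'\,\bar3)(2\,\bar1\,5\,\bar4')\\
(2,2,2)&(1\,2\,3)(1'\,5\,4)(2'\,4'\,6)(3'\,6'\,5')&(1\,\bar4\,6\,\bar3')(2\,\bar6\,5'\,\bar1')(3\,\bar5'\,4\,\bar2')\\ \hline
(1,-1,-1,-1)&(1\,2\,3\,4)(1'\,\bar2'\,5\,6)(3'\,\bar4'\,5'\,\bar6')&(1)(3)(5)(2\,4)(6\,\bar2')(\bar4\,\bar6)(\bar1\,\bar5\,\bar3')\\
(3,-1,-1,-1)&(1\,2\,3\,4)(1'\,\bar2'\,5\,6)(3'\,\bar4'\,6'\,\bar5')&(1)(3)(5)(2\,4)(6\,\bar2')(\bar1\,\bar6\,\bar3\,\bar5'\,\bar4')\\
(5,-1)&(1\,2\,3)(1'\,\bar2'\,4)(3'\,4')&(1)(2\,\bar4\,\bar3'\,\bar2\,4'\,\bar1'\,3)\\
(3,3)&(1\,4\,2)(2'\,5\,3)(3'\,1'\,6)(4'\,\bar5'\,6')&(6\,\bar2)(1\,5\,\bar1\,3'\,\bar4')(2\,\bar6'\,\bar3'\,\bar5\,4')
\end{array}
\]}%
The first five systems have no bars. The last four types have odd entries, so they lie in $\Real^-$.

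Finally, take the example of type $(1,-1,-1,-1)$ on $N_1$ and a double cover branched at two of its poles. There are finitely many such covers, so a power of the map lifts. The lift has type $(1,1,-1,-1)$. The cover is nonorientable because it is not the orientation double cover.
\end{proof}

\section{Obstructions in low genus}\label{obstruct}

We begin with the dimension count. It uses a theorem of McMullen \cite[Theorem~5.3]{McM}: if a pseudo-Anosov homeomorphism of a closed orientable surface preserves an orientation of each invariant foliation, then its stretch factor is a simple eigenvalue on first cohomology.

\begin{proposition}\label{dimension}
Let $\kappa$ be admissible of genus $h$, with $r$ odd entries. If $\kappa\in\Real^+$, then $h\ge4$. If $\kappa\in\Real^-$, then $h+r\ge5$.
\end{proposition}

\begin{proof}
Let $f$ realize $\kappa$. The sign changes of $dx$ and $dy$ define characters $\varepsilon_x$ and $\varepsilon_y$ of the fundamental group of the complement of the singularities. Their product is the orientation character, so they are distinct. Let $Y\to N$ be the branched cover defined by their common kernel. It is a translation surface. After taking a power, $f$ lifts to a map $\hat f$ of $Y$ with derivative $\operatorname{diag}(\lambda,\lambda^{-1})$ that commutes with the deck group.

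Let $W\subset H^1(Y;\R)$ be the subspace on which the deck group acts by $\varepsilon_x$. It contains the eigenvector $[dx]$, with eigenvalue $\lambda$. It does not contain the eigenvector $[dy]$, with eigenvalue $\lambda^{-1}$. Since $\hat f$ preserves a lattice in $W$, its determinant there is $\pm1$, and so $\dim W\ge2$. If $\dim W=2$, the other eigenvalue on $W$ is $\pm\lambda^{-1}$. Then $\lambda^2$ is a multiple eigenvalue of $\hat f^{-2}$, contrary to McMullen's theorem. Thus $\dim W\ge3$.

If a foliation is orientable, we may assume that $\varepsilon_x$ is trivial, and then $\dim W=b_1(N)=h-1$. Otherwise $\varepsilon_x$ is neither trivial nor the orientation character. It defines a nonorientable double cover $N_x\to N$ branched at the $r$ points of odd order, and
\[
\dim W=b_1(N_x)-b_1(N)=\chi(N)-\chi(N_x)=h-2+r.\qedhere
\]
\end{proof}

The types $(1,1)$, $(3,-1)$ and $(3,1)$ pass this test. For the last two we need a restriction on closed transversals.

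\begin{lemma}\label{transversal}
Suppose that $f$ has type $(3,-1)$ or $(3,1)$. Then no simple closed curve that avoids the singularities and is transverse to $\F$ has orientable complement.
\end{lemma}

\begin{proof}
Let $\gamma$ be such a curve, and let $M$ be $N$ cut along $\gamma$. As $N$ is nonorientable, $M$ is connected. Counting Euler characteristics, $M$ is a torus with one hole in the first case and with two holes in the second.

Every prong reaches $\gamma$, and the prongs cut $M$ into foliated rectangles with one singular point on each horizontal side. Join these two points by an edge across each rectangle, and give the edge its transverse measure as length. The edges form an orientable ribbon graph $G$ which is a spine of $M$. The valence of each vertex is its number of prongs. The length of each boundary cycle is the measure of the corresponding component of $\partial M$.

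For type $(3,-1)$, the graph $G$ has vertices of valences $5$ and $1$ and a single boundary cycle. This cycle must read
\[
e\,e^{-1}\,a\,b\,a^{-1}\,b^{-1},
\]
where $e$ is the edge ending at the pole. The prong of the pole meets $\partial M$ between $e$ and $e^{-1}$. A prong of the other singularity meets $\partial M$ between $b$ and $a^{-1}$, exactly halfway around. Now $N$ is recovered from $M$ by a free measure-preserving involution of the circle $\partial M$, which must be the half turn. So the two prongs join to form a leaf segment between singularities, which is impossible.

For type $(3,1)$, the two boundary cycles of $G$ have equal length. Glue a flat cylinder to them, compatibly with the orientation. We obtain a Riemann surface of genus two with a holomorphic quadratic differential whose zeros have orders $3$ and $1$. This is one of the exceptions of \cite{MS}. Indeed, a holomorphic quadratic differential in genus two is a product of two holomorphic $1$-forms. Its divisor is thus a sum of two hyperelliptic fibers, and odd orders occur in equal pairs.
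\end{proof}

\begin{proposition}\label{real}
None of $(1,1)$, $(3,-1)$ and $(3,1)$ is a singularity type on a nonorientable surface.
\end{proposition}

\begin{proof}
Suppose that $f$ has one of these types. Let $S\to N$ be the orientation double cover, which has genus $h-1$. Let $\sigma$ be its deck involution and $\tilde f$ the orientation-preserving lift of $f$. The positively oriented coordinates $\zeta=e^tx+ie^{-t}y$ define a Riemann surface $X_t$ with underlying surface $S$, and a quadratic differential $q_t=d\zeta^2$. The horizontal foliation of $q_t$ is the lift of $\F$. The involution $\sigma$ is antiholomorphic and free, and $\sigma^*q_t=\overline{q_t}$. For $T=\log\lambda$, the map $\tilde f\colon X_T\to X_0$ is biholomorphic.

We will use several times that $q_t$ cannot be real along a smooth closed curve. Such a curve would be a closed horizontal or vertical leaf, or a union of leaf segments joining singularities.

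For $p\in N$, let $D_p$ be the sum of the two preimages of $p$, and define
\[
\gamma_t=\{p\in N: h^0(X_t,D_p)=2\}.
\]
Then $f(\gamma_T)=\gamma_0$.

\para{Step 1: The set $\gamma_t$} Suppose that $\gamma_t$ is nonempty. Then $X_t$ is hyperelliptic, and $\sigma$ descends to an antiholomorphic involution of $\mathbb{CP}^1$ with a fixed point. In a suitable coordinate this is $z\mapsto\bar z$. No branch point is real, because $\sigma$ is free. We may therefore write
\[
X_t:\ w^2=R(z),\qquad \sigma(z,w)=(\bar z,-\bar w),
\]
where $R$ is a real polynomial of degree $2h$ that is positive on $\R$. The involution $\sigma$ exchanges the two points of every real fiber, so $z$ identifies $\gamma_t$ with $\mathbb{RP}^1$. Thus $\gamma_t$ is a smooth simple closed curve. Its complement is identified with the part of $X_t$ where $\operatorname{Im}z>0$, and is therefore orientable.

\para{Step 2: The case $h=3$} Here every $X_t$ is hyperelliptic. If $\gamma_t$ were empty, $\sigma$ would act freely on $\mathbb{CP}^1$, and $N$ would be a double cover of $\mathbb{RP}^2$ with three branch points. But a double cover of a closed surface has an even number of branch points. So $\gamma_t$ is always a curve as in Step~1. It varies continuously with $t$, as the hyperelliptic involution does, and its preimage separates $S$ into two one-holed tori. If no $\gamma_t$ contains a pole, then $\gamma_T$ and $f(\gamma_T)$ are homotopic in the complement of the poles, a contradiction. This disposes of $(1,1)$.

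For $(3,-1)$, we conclude that the pole lies on some $\gamma_t$, say at $z=0$. Then
\[
q_t=\frac{A(z)+icw}{z\,w^2}\,dz^2,\qquad \deg A\le3,
\]
and the condition $\sigma^*q_t=\overline{q_t}$ says that $A$ and $c$ are real. Over $\mathbb{RP}^1$, the imaginary part of $q_t$ is $c\,dz^2/(zw)$, so $c\ne0$. The differential $dz^2/(zw)$ has no zero over $\mathbb{RP}^1$, including at infinity. Hence, away from the pole, $\gamma_t$ avoids the singularities and is transverse to $\F$.

Near the pole use the coordinate $\xi=\zeta^2$, in which the horizontal prong is the positive real axis. Since $c\neq0$, the coefficient of $dz^2/z$ in $q_t$ is not real. So $\gamma_t$ crosses the real $\xi$-axis transversely at $0$. Cut along the negative axis and pass to the half-plane $\operatorname{Re}\zeta\ge0$. There $\gamma_t$ is an arc through $0$ along which $\operatorname{Im}\zeta$ is strictly monotone. Pushing this arc slightly to the right gives a closed transversal that avoids the singularities and has orientable complement. This contradicts Lemma~\ref{transversal}.

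\para{Step 3: For type $(3,1)$, every $\gamma_t$ is empty} Otherwise Step~1 applies with $h=4$, and
\[
q_t=\frac{A(z)+icw}{w^2}\,dz^2,\qquad\deg A\le4,
\]
with $A$ and $c$ real. As before $c\ne0$, and the imaginary part $c\,dz^2/w$ has no zero over $\mathbb{RP}^1$. So $\gamma_t$ itself contradicts Lemma~\ref{transversal}.

\para{Step 4: A symmetry of $f$} Continue with type $(3,1)$, so that $X_t$ has genus three. Let $K$ be its canonical class. By Step~3 and Riemann--Roch,
\[
h^0(X_t,K-D_p)=h^0(X_t,D_p)=1
\]
for all $t$ and $p$. The unique effective divisor in the class $K-D_p$ has degree two and is $\sigma$-invariant. It is therefore $D_{\iota_t(p)}$ for a unique point $\iota_t(p)$, and $\iota_t$ is an involution of $N$. A limit of canonical divisors is canonical, so $(t,p)\mapsto\iota_t(p)$ has closed graph and is continuous. Since $f\circ\iota_T=\iota_0\circ f$, the involution $\iota_0$ commutes with $f$ up to homotopy.

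The map $u\colon N\to\operatorname{Pic}^2(X_0)$ given by $u(p)=[D_p]$ induces the transfer $H_1(N;\R)\to H_1(S;\R)$, which is injective. As $u\circ\iota_0=K-u$, the involution $\iota_0$ acts as $-1$ on $H_1(N;\R)\cong\R^3$. Its orientation-preserving lift is thus a mapping class of $S$ of order two that commutes with $\tilde f$ and $\sigma$.

There are no poles, so $t\mapsto X_t$ is the axis of $\tilde f$ in the Teichm\"uller space of the closed surface $S$. A mapping class commuting with $\tilde f$ acts on this axis by a translation, which is trivial if the class has finite order. Our class is therefore represented by a holomorphic involution $j$ of $X_0$ with $j^*q_0=q_0$. Isotopic automorphisms of $X_0$ are equal, so $j$ commutes with $\sigma$.

The differential $q_0$ has exactly two zeros of order three, and $\sigma$ exchanges them. So they are fixed either by $j$ or by $\sigma j$. The first is impossible: near a fixed point $j$ has the form $z\mapsto-z$, which changes the sign of $z^3dz^2$. In the second case, the antiholomorphic involution $\sigma j$ has a fixed point, and hence a smooth closed curve of fixed points. Since $(\sigma j)^*q_0=\overline{q_0}$, the differential $q_0$ is real along that curve, which is also impossible.
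\end{proof}

It remains to assemble these results.

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Proposition~\ref{dimension} rules out $(-1,-1)$, $\emptyset$, $(1,-1)$, $(2,-1,-1)$ and $(2)$. It also gives both ``only if'' statements in Theorem~\ref{thmB}. Proposition~\ref{real} rules out the other three lists in Theorem~\ref{thmA}.

Next, let $\kappa$ be admissible of genus $h\ge4$ with all entries even. We show that $\kappa\in\Real^+$ by induction on $h$. Proposition~\ref{seeds} covers $h=4$ and $h=5$, so suppose $h\ge6$. If $\kappa$ has an entry $k\ge4$, it arises from an even list of genus $h-2$ by move (a) at points of orders $k-4$ and $0$. Otherwise all entries equal $2$, and $\kappa$ arises from an even list of genus $h-2$ by move (b) at two regular periodic points. This proves Theorem~\ref{thmB}(1).

Let $\E$ consist of the eight lists in Theorem~\ref{thmA} together with $(4)$, $(2,2)$ and $(6)$. These three lie in $\Real^+$. Both theorems will therefore follow once we show that every admissible $\kappa\notin\E$ lies in $\Real^-$. We use induction on the genus and, for fixed genus, on the number of poles. The members of $\E$ that have a pole are
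\begin{equation}\label{four}
(-1,-1),\qquad(1,-1),\qquad(2,-1,-1),\qquad(3,-1).
\end{equation}

\para{Case 1: $\kappa$ has at least two poles} As $\kappa\ne(-1,-1)$, it has a positive entry. Lower that entry by one and delete a pole. The result is an admissible list $\kappa'$ with a pole, from which $\kappa$ arises by move (c). We are done by induction unless $\kappa'$ appears in \eqref{four}. In that event, since $\kappa\notin\E$, the list $\kappa$ is one of
\begin{gather*}
(1,-1,-1,-1),\qquad(1,1,-1,-1),\qquad(3,-1,-1,-1),\\
(2,1,-1,-1,-1),\qquad(4,-1,-1),\qquad(3,1,-1,-1).
\end{gather*}
The first three are in Proposition~\ref{seeds}. The fourth arises from $(1,1,-1,-1)$ by move (c). The last two arise from $(1,-1,-1,-1)$ by move (a), with $(k,l)=(1,-1)$ and $(k,l)=(0,-1)$ respectively.

\para{Case 2: $\kappa$ has at most one pole, and an entry $k\ge2$} Then $h\ge3$. Replace $k$ by the two entries $k-3$ and $-1$. The result is an admissible list $\kappa'$ of genus $h-2$ with a pole, from which $\kappa$ arises by move (a). Again we are done unless $\kappa'$ appears in \eqref{four}. Applying (a) to the four lists there, at a pole and one other point, gives respectively
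\[
(2),\ (3,-1);\qquad(4),\ (3,1);\qquad(2,2),\ (5,-1),\ (3,2,-1);\qquad(6),\ (3,3).
\]
Only $(5,-1)$, $(3,3)$ and $(3,2,-1)$ lie outside $\E$. The first two are in Proposition~\ref{seeds}. The third arises from $(3,-1,-1,-1)$ by move (a) at two poles.

\para{Case 3: $\kappa$ has at most one pole, and all other entries equal $1$} Since $\kappa\notin\E$, at least three entries equal $1$. Change two of them to $-1$. The resulting admissible list has genus $h-2$, an entry equal to $1$, and at least two poles. So it lies outside $\E$, and it belongs to $\Real^-$ by induction. Move (b) at two of its poles gives $\kappa$.
\end{proof}

\end{document}
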